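# Optimal Linear Convergence Rates for Smooth Convex-Concave Saddle-Point Problems with Nonlinear Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first-order complexity of the saddle-point problem $\min_x\max_y f(x)+H(x,y)-g(y)$ with a smooth convex-concave coupling $H$ that need not be bilinear. We prove (i) a linear convergence rate without extra logarithmic factors, which covers every regime treated by Kovalev, Gasnikov and Richtárik (2021), including those without strong convexity, and (ii) a matching lower bound for all randomized algorithms. The optimal rate is the bilinear rate plus one additional term. In particular, nonlinear coupling is polynomially harder than bilinear coupling. This closes the gap between the lower bound of Zhang, Hong and Zhang and the upper bound of Wang and Li.

## 1 Introduction

This paper concerns the saddle-point problem

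$$\min_{x\in\mathbb R^{d_x}}\max_{y\in\mathbb R^{d_y}}F(x,y)=f(x)+H(x,y)-g(y),\tag{1}$$

where $f$ and $g$ are smooth and convex, and $H$ is smooth, convex in $x$ and concave in $y$. Let $L_x,L_y$ be the smoothness constants of $F$ in $x$ and in $y$, let $\Lambda_x,\Lambda_y$ be those of $H$, and let $L_{xy}$ be the mixed constant. Problem (1) includes three standard settings.

**Bilinear coupling.** If $H(x,y)=y^\top\mathbf Ax$, then $\Lambda_x=\Lambda_y=0$. This setting covers regularized risk minimization, policy evaluation and affinely constrained minimization.

**General min-max problems.** If $f=g=0$, then $F$ is an arbitrary smooth convex-concave function, and $\Lambda_x=L_x$, $\Lambda_y=L_y$.

**Composite problems.** In between, $f$ and $g$ carry most of the curvature, and the coupling is only moderately nonlinear.

Let $\delta_x,\delta_y$ be the growth constants of Section 3. For a strongly-convex-strongly-concave problem they are the moduli $\mu_x,\mu_y$. Put

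$$\kappa_x=\frac{L_x}{\delta_x},\qquad\kappa_y=\frac{L_y}{\delta_y},\qquad\kappa_{xy}=\frac{L_{xy}}{\sqrt{\delta_x\delta_y}}.$$

We show that the complexity of (1) is $\Theta(K\log\frac1\epsilon)$, where

$$K=\underbrace{\sqrt{\kappa_x}+\sqrt{\kappa_y}+\kappa_{xy}}_{K_{\rm bil}}+\sqrt{\kappa_{xy}}\left(\frac{\Lambda_x\Lambda_y}{\delta_x\delta_y}\right)^{1/4}.\tag{2}$$

**Table 1.** Oracle complexity of (1), with the factor $\log\frac1\epsilon$ omitted. KGR stands for Kovalev, Gasnikov and Richtárik (2021). The first three rows assume strong convexity and strong concavity.

| Coupling | Previous upper bound | Previous lower bound | This paper |
|---|---|---|---|
| Bilinear | $K_{\rm bil}$ (KGR) | $K_{\rm bil}$ (Zhang et al., 2022) | $O(K_{\rm bil})$ |
| Composite | $K_{\rm bil}+\frac{\Lambda_x}{\delta_x}+\frac{\Lambda_y}{\delta_y}$ (Jin et al., 2022) | $K_{\rm bil}$ | $\Theta(K)$ |
| General | $K\cdot\mathrm{polylog}$ (Wang and Li, 2020) | $K_{\rm bil}$ | $\Theta(K)$ |
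| General, $\mu_y=0$ | $\kappa_x+\kappa_y+L_{xy}^2/\mu_{xy}^2$ (KGR) | $K_{\rm bil}$ (Kovalev and Borodich, 2024) | $\Theta(K)$ |
| General, $\mu_x=\mu_y=0$ | $\kappa_x+\kappa_y+L_{xy}^2/\mu_{xy}^2$ (KGR) | $K_{\rm bil}$ (Kovalev and Borodich, 2024) | $O(K)$; see Section 6.4 |

## 2 Literature Review and Contributions

The main theorem of KGR shows that their method APDG converges at an accelerated linear rate when the coupling is bilinear. It allows nondegeneracy of $\mathbf A$ to replace strong convexity, and it is optimal when $f$ and $g$ are both strongly convex. Kovalev and Borodich (2024) obtained the rate $K_{\rm bil}$ in all bilinear regimes, with separate counts for each oracle and matching lower bounds for linear-span methods. Li and Grigas (2026) give further optimal methods for bilinear coupling. The bilinear rate is therefore settled, and the hypothesis left to examine is bilinearity itself.

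> *Does the rate of APDG survive when the coupling is nonlinear? If it does not, what is the optimal rate?*

### 2.1 Nonlinear coupling

For general strongly-convex-strongly-concave problems, the lower bound of Zhang, Hong and Zhang (2022) is $K_{\rm bil}$, and their hard instance is bilinear. Wang and Li (2020) reached the rate (2) with $\Lambda_x=L_x$ and $\Lambda_y=L_y$, up to the cube of a logarithm of the condition numbers. They nearly closed the resulting gap for quadratic functions. To our knowledge, it has remained open for general functions. Kovalev and Gasnikov (2022) removed the extra logarithms when a single smoothness constant is used for all blocks.

For composite problems, the bounds of Jin, Sidford and Tian (2022) and of Nguyen et al. (2026) are linear in $\Lambda_x/\mu_x$ and $\Lambda_y/\mu_y$. For nonlinear coupling without strong convexity, KGR give the non-accelerated method GDAE.

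### 2.2 Main contributions

1. We solve (1) in $O(K\log\frac1\epsilon)$ oracle calls (Theorem 4.1). Up to a constant factor, this is never worse than the bounds for APDG and GDAE. It removes the logarithms of Wang and Li, and it accelerates the dependence on $\Lambda_x$ and $\Lambda_y$ in the composite case.
2. We prove that $\Omega(K\log\frac1\epsilon)$ calls are necessary, even for randomized algorithms with arbitrary queries (Theorem 5.1). Thus the answer to the first question above is no. For $\mu_x=\mu_y=1$, $L_x=L_y=L$ and $L_{xy}=\sqrt L$, the optimal rate is $L^{1/2}$ for bilinear coupling and $L^{3/4}$ for general coupling.
3. We show that the separation persists when nondegenerate coupling replaces strong convexity (Corollary 5.2).

## 3 Basic Definitions and Assumptions

We write $z=(x,y)$. A differentiable function is $L$-smooth if its gradient is $L$-Lipschitz.

**Assumption 3.1.** The functions $f$ and $g$ are convex and differentiable. The function $H$ is differentiable, convex in $x$ and concave in $y$. Moreover:

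- $F$ is $L_x$-smooth in $x$ and $L_y$-smooth in $y$.
- $H$ is $\Lambda_x$-smooth in $x$ and $\Lambda_y$-smooth in $y$, where $0\le\Lambda_x\le L_x$ and $0\le\Lambda_y\le L_y$.
- The maps $y\mapsto\nabla_xF(x,y)$ and $x\mapsto\nabla_yF(x,y)$ are $L_{xy}$-Lipschitz.

Since $H$ is convex-concave, it follows that $f$ is $L_x$-smooth and $g$ is $L_y$-smooth.

**Assumption 3.2 (growth).** There are a saddle point $z^*$ and constants $0<\delta_x\le L_x$, $0<\delta_y\le L_y$ such that, for all $x$ and $y$,

$$\begin{aligned}F(x,y^*)-F(z^*)+\tfrac1{2L_y}\|\nabla_yF(x,y^*)\|^2&\ge\tfrac{\delta_x}2\|x-x^*\|^2,\\ F(z^*)-F(x^*,y)+\tfrac1{2L_x}\|\nabla_xF(x^*,y)\|^2&\ge\tfrac{\delta_y}2\|y-y^*\|^2.\end{aligned}$$

This is a form of quadratic growth of a smoothed duality gap, in the spirit of Fercoq (2023). It follows from the next assumption, which is the one used by KGR.

**Assumption 3.3.** The function $F$ is $\mu_x$-strongly convex in $x$ and $\mu_y$-strongly concave in $y$. For all arguments,

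$$\|\nabla_xF(x,y)-\nabla_xF(x,y')\|\ge\mu_{xy}\|y-y'\|,\qquad\|\nabla_yF(x,y)-\nabla_yF(x',y)\|\ge\mu_{yx}\|x-x'\|.$$

The four constants are nonnegative, with $\max\{\mu_x,\mu_{yx}\}>0$ and $\max\{\mu_y,\mu_{xy}\}>0$.

**Lemma 3.4.** Let Assumptions 3.1 and 3.3 hold with $L_x,L_y>0$ and $L_xL_y\ge\max\{\mu_{xy},\mu_{yx}\}^2$. Then Assumption 3.2 holds with

$$\delta_x=\max\{\mu_x,\mu_{yx}^2/L_y\},\qquad\delta_y=\max\{\mu_y,\mu_{xy}^2/L_x\}.\tag{3}$$

The condition on $L_x$ and $L_y$ can always be met by enlarging them.

For bilinear coupling, KGR allow $\mu_{yx}$ to be the smallest *positive* singular value of $\mathbf A$ when $\nabla f$ takes values in $\operatorname{range}\mathbf A^\top$, and symmetrically for $\mu_{xy}$. In that case $F$ is constant along $\ker\mathbf A$, and Assumption 3.3 holds after restricting $x$ to $\operatorname{range}\mathbf A^\top$. So this case is covered as well.

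**Definition 3.5.** Put $\|z\|_\delta^2=\delta_x\|x\|^2+\delta_y\|y\|^2$. A point $z$ is *$\epsilon$-accurate* if $\|z-z^*\|_\delta^2\le\epsilon$. An *oracle call* at $z$ returns the values and gradients of $f$, $g$ and $H$. The queries and the output of a *randomized algorithm* are arbitrary measurable functions of its random seed and of the previous answers.

## 4 An Optimal Method

The substitution $x\to x/\sqrt{\delta_x}$, $y\to y/\sqrt{\delta_y}$ leaves $K$ unchanged, so in this section $\delta_x=\delta_y=1$. By exchanging the two players, we also assume $\Lambda_x\ge\Lambda_y$.

**Algorithm 1 (one epoch).** The input is $z^0$. Set $\bar z^0=z^0$, $\tilde x^0=x^0$, $q^0=0$, and

$$\eta=\frac1{2+2L_{xy}},\qquad T=\lceil6/\eta\rceil,\qquad\beta_t=\min\{t,\sqrt{\Lambda_x/\Lambda_y}\},$$

with $\beta_t=t$ if $\Lambda_y=0$. For $t=1,\dots,T$, perform the following steps.

1. Define
$$\begin{aligned}\Phi_t(x,y)={}&t\,f\Big(\tfrac{x+(t-1)\bar x^{t-1}}t\Big)-t\,g\Big(\tfrac{y+(t-1)\bar y^{t-1}}t\Big)\\&+\beta_tH\Big(\tfrac{x+(\beta_t-1)\tilde x^{t-1}}{\beta_t},\,y\Big)-(\beta_t-1)\langle q^{t-1},y\rangle,\end{aligned}$$
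and let $V_t=(\nabla_x\Phi_t,-\nabla_y\Phi_t)$.
2. Compute $\hat x^t$ and $\hat y^t$ by running the subroutine of Lemma B.1, from $x^{t-1}$ and $y^{t-1}$ respectively, on
$$\phi_t(x)=\eta\Phi_t(x,y^{t-1})+\tfrac12\|x-x^{t-1}\|^2,\qquad\psi_t(y)=-\eta\Phi_t(x^{t-1},y)+\tfrac12\|y-y^{t-1}\|^2.$$
Use the smoothness constant $M_t=1+\eta\big(2(L_x+L_y)/t+\sqrt{\Lambda_x\Lambda_y}\big)$.
3. Set $z^t=z^{t-1}-\eta V_t(\hat z^t)$.
4. Set
$$\bar z^t=\frac{\hat z^t+(t-1)\bar z^{t-1}}t,\qquad\tilde x^t=\frac{\hat x^t+(\beta_t-1)\tilde x^{t-1}}{\beta_t},\qquad q^t=\nabla_yH(\tilde x^t,\hat y^t).$$

The output is $\bar z^T$.

### 4.1 Algorithm development strategy

**Proximal extragradient step.** Steps 2 and 3 form a hybrid proximal extragradient step (Solodov and Svaiter, 1999). Since $\eta L_{xy}\le\frac12$, the players interact weakly within a step and can be treated separately. Wang and Li (2020) exploit weak interaction in a similar way.

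**Averaging in $f$ and $g$.** Evaluating $f$ and $g$ at running averages divides their curvature by $t$. This device comes from sliding methods (Lan, 2016; Kovalev and Borodich, 2024).

**Partial averaging in $H$.** The weight $\beta_t$ divides the curvature of $H$ in $x$ by $\beta_t$ and multiplies its curvature in $y$ by $\beta_t$. Both eventually equal $\sqrt{\Lambda_x\Lambda_y}$. The correction $q^{t-1}$ acts as momentum for the partial conjugate of $H$, an idea of Kovalev and Gasnikov (2022). Here all three averages run in a single outer loop.

### 4.2 Convergence of the algorithm

**Theorem 4.1.** Let Assumptions 3.1 and 3.2 hold. One epoch of Algorithm 1 makes $O(K)$ oracle calls and satisfies

$$\|\bar z^T-z^*\|_\delta^2\le\tfrac12\|z^0-z^*\|_\delta^2.$$

Hence, for $\epsilon<R^2=\|z^0-z^*\|_\delta^2$, restarting after each epoch finds an $\epsilon$-accurate point in

$$O\left(K\left\lceil\log_2\frac{R^2}\epsilon\right\rceil\right)$$

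oracle calls. The hidden constants are absolute.

## 5 Lower Complexity Bound

### 5.1 Construction strategy

The classical hard instance is the bilinear chain $\sum_i(a_ib_{i+1}-a_{i+1}b_i)$ plus a regularizer. Its solution is spread over about $\kappa_{xy}$ stages, and each oracle call reveals one new stage.

We replace each bilinear link by a piecewise quadratic function with the same gradient at the solution. The new link has zero derivative in $(a_{i+1},b_{i+1})$ whenever these two variables vanish, so it reveals nothing about the next stage.

This link is not convex-concave, but it fails only along differences of consecutive variables. We repair the failure by joining consecutive stages with a path of $m$ stiff quadratic terms. An algorithm now needs $m$ calls per stage. The smoothness constraints allow $m\asymp(\Lambda_x\Lambda_y)^{1/4}/\sqrt{L_{xy}}$, and $m\kappa_{xy}$ is the last term of (2).

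Zero-chains and random rotations are standard tools (Nesterov, 2004; Woodworth and Srebro, 2016; Carmon et al., 2020). Inner chains inserted into an outer chain appear in nonconvex lower bounds, for instance in Li et al. (2021). The new ingredient is the link (7).

### 5.2 The bound

**Theorem 5.1.** There is an absolute constant $c>0$ with the following property. Let

$$L_x\ge2\delta_x>0,\quad L_y\ge2\delta_y>0,\quad0<\Lambda_x\le L_x,\quad0<\Lambda_y\le L_y,\quad L_{xy}>0,$$

and let $0<\epsilon\le R^2/8$. Then, in some finite dimension, there is a distribution over problems (1) such that:

- every problem satisfies Assumption 3.1 and $\|z^*\|_\delta=R$;
- $f$ is $\delta_x$-strongly convex and $g$ is $\delta_y$-strongly convex, so Assumption 3.2 holds;
- every randomized algorithm making at most $cK\log(R^2/\epsilon)$ oracle calls returns an $\epsilon$-accurate point with probability at most $1/10$.

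Theorems 4.1 and 5.1 determine the complexity up to an absolute constant. They do so both under Assumption 3.2 and for strongly-convex-strongly-concave problems.

If $\Lambda_x\Lambda_y=0$, then $K=K_{\rm bil}$. In that case the lower bound of Zhang et al. (2022) for linear-span methods already matches Theorem 4.1.

**Corollary 5.2.** Let $0<\Lambda_x\le L_x$, $0<\Lambda_y\le L_y$ and $0<\epsilon\le R^2/16$, and define $\delta_x,\delta_y$ by (3). Consider randomized algorithms for problems satisfying Assumptions 3.1 and 3.3 with $\|z^*\|_\delta=R$.

(a) Suppose $\mu_y=\mu_{yx}=0$, $L_x\ge2\mu_x$, $L_xL_y\ge2\mu_{xy}^2$ and $L_{xy}\ge2\mu_{xy}$. Then $\Omega(K\log(R^2/\epsilon))$ calls are necessary.

(b) Suppose $\mu_x=\mu_y=0$, $\mu_{xy}=\mu_{yx}=\sigma$, $L_xL_y\ge8\sigma^2$ and $L_{xy}\ge4\sigma$. Then $\Omega(K'\log(R^2/\epsilon))$ calls are necessary, where $K'$ is (2) with $L_{xy}$ replaced by $\sigma$.

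## 6 Discussion of the Results and Related Work

We omit the factor $\log\frac1\epsilon$ throughout this section.

### 6.1 Bilinear case

Here $K=K_{\rm bil}$. When $\mu_x,\mu_y>0$, this is the rate of APDG. In the other regimes we enlarge $L_x$ or $L_y$ as in Lemma 3.4. For $\mu_y=0$, and for $\mu_x=\mu_y=0$ with $\mu_{xy}=\mu_{yx}=\sigma$, we obtain respectively

$$O\left(\frac{\sqrt{L_xL_y}}{\mu_{xy}}+\frac{L_{xy}}{\mu_{xy}}\sqrt{\frac{L_x}{\mu_x}}\right)\qquad\text{and}\qquad O\left(\frac{L_{xy}\sqrt{L_xL_y}}{\sigma^2}+\frac{L_{xy}}\sigma\right).$$

The bounds for APDG contain the additional term $L_{xy}^2/\mu_{xy}^2$. For bilinear coupling, this improvement is due to Kovalev and Borodich (2024). Their method also separates the counts of the three oracles, which ours does not.

What is new here is that these rates hold for every nonlinear coupling with $\Lambda_x\Lambda_y=O(L_{xy}^2)$, however large one of the two constants is.

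### 6.2 Strongly convex and strongly concave case

For general coupling, the optimal rate is

$$\Theta\left(\sqrt{\frac{L_x}{\mu_x}}+\sqrt{\frac{L_y}{\mu_y}}+\sqrt{\frac{L_{xy}^2+L_{xy}\sqrt{L_xL_y}}{\mu_x\mu_y}}\right).$$

So the rate of Wang and Li (2020) is optimal once its extra logarithms are removed, and the lower bound of Zhang et al. (2022) cannot be attained.

For composite problems, the last term of (2) is at most $\frac12\kappa_{xy}+\frac14(\Lambda_x/\mu_x+\Lambda_y/\mu_y)$. Theorem 4.1 therefore contains the rate of Jin et al. (2022). It is strictly better, for example, when $L_{xy}=0$ and $\Lambda_x=L_x$.

### 6.3 Strongly convex and concave case

For general coupling, Theorem 4.1 and Corollary 5.2(a) give the optimal rate

$$\Theta\left(\frac{\sqrt{L_xL_y}}{\mu_{xy}}+\sqrt{\frac{L_x}{\mu_x}}\cdot\frac{\sqrt{L_{xy}^2+L_{xy}\sqrt{L_xL_y}}}{\mu_{xy}}\right).$$

The rate of GDAE is $L_x/\mu_x+(L_xL_y+L_{xy}^2)/\mu_{xy}^2$.

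### 6.4 Convex-concave case

Let $\mu_{xy}=\mu_{yx}=\sigma$ and $L=\sqrt{L_xL_y}\ge\sigma$. For general coupling, Theorem 4.1 gives the rate $L\sqrt{L_{xy}^2+L_{xy}L}/\sigma^2$, while GDAE has the rate $(L^2+L_{xy}^2)/\sigma^2$.

When $L_{xy}=O(\sigma)$, our rate is $(L/\sigma)^{3/2}$, and Corollary 5.2(b) shows that it is optimal. In the same regime GDAE needs $(L/\sigma)^2$ calls and bilinear problems need $L/\sigma$. When $L_{xy}\ge L$, our rate equals the bilinear one.

One question remains open. Our lower bound does not match for the subclass that satisfies both global inequalities of Assumption 3.3 with $\sigma\ll L_{xy}\ll L$. The upper bound is optimal there under Assumption 3.2, but the stronger assumption might permit a faster method.

## References

- A. Beck and M. Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. *SIAM J. Imaging Sci.*, 2009.
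- Y. Carmon, J. Duchi, O. Hinder and A. Sidford. Lower bounds for finding stationary points I. *Math. Program.*, 2020.
- O. Fercoq. Quadratic error bound of the smoothed gap and the restarted averaged primal-dual hybrid gradient. *Open J. Math. Optim.*, 2023.
- Y. Jin, A. Sidford and K. Tian. Sharper rates for separable minimax and finite sum optimization via primal-dual extragradient methods. *COLT*, 2022.
- D. Kim and J. Fessler. Optimizing the efficiency of first-order methods for decreasing the gradient of smooth convex functions. *J. Optim. Theory Appl.*, 2021.
- D. Kovalev and E. Borodich. On linear convergence in smooth convex-concave bilinearly-coupled saddle-point optimization: lower bounds and optimal algorithms. arXiv:2411.14601, 2024.
- D. Kovalev and A. Gasnikov. The first optimal algorithm for smooth and strongly-convex-strongly-concave minimax optimization. *NeurIPS*, 2022.
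- D. Kovalev, A. Gasnikov and P. Richtárik. Accelerated primal-dual gradient method for smooth and convex-concave saddle-point problems with bilinear coupling. arXiv:2112.15199, 2021.
- G. Lan. Gradient sliding for composite optimization. *Math. Program.*, 2016.
- H. Li, Y. Tian, J. Zhang and A. Jadbabaie. Complexity lower bounds for nonconvex-strongly-concave min-max optimization. *NeurIPS*, 2021.
- M. Li and P. Grigas. Direct spectral acceleration of first-order methods for saddle point problems with bilinear coupling. arXiv:2602.23727, 2026.
- Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.
- Y. Nesterov, A. Gasnikov, S. Guminov and P. Dvurechensky. Primal-dual accelerated gradient methods with small-dimensional relaxation oracle. *Optim. Methods Softw.*, 2021.
- N. T. Nguyen, I. Dorofeev, I. Podlipnova, Y. Dorn and A. Gasnikov. Complexity of multiblock convex-concave saddle-point problems with general smooth coupling. arXiv:2610.12656, 2026.
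- M. Solodov and B. Svaiter. A hybrid approximate extragradient-proximal point algorithm using the enlargement of a maximal monotone operator. *Set-Valued Anal.*, 1999.
- Y. Wang and J. Li. Improved algorithms for convex-concave minimax optimization. *NeurIPS*, 2020.
- B. Woodworth and N. Srebro. Tight complexity bounds for optimizing composite objectives. *NeurIPS*, 2016.
- J. Zhang, M. Hong and S. Zhang. On lower iteration complexity bounds for the convex concave saddle point problems. *Math. Program.*, 2022.

# Appendix

Appendices A, B, C and D prove Lemma 3.4, Theorem 4.1, Theorem 5.1 and Corollary 5.2, respectively.

## A Proof of Lemma 3.4

**Part 1: a saddle point exists.** For $\lambda>0$, let $z=z_\lambda$ be the saddle point of $F+\frac\lambda2(\|x\|^2-\|y\|^2)$. Then $\nabla_xF(z)=-\lambda x$ and $\nabla_yF(z)=\lambda y$. Consider the two Bregman divergences

$$B_1=F(0,y)-F(z)+\langle\nabla_xF(z),x\rangle,\qquad B_2=F(z)-F(x,0)-\langle\nabla_yF(z),y\rangle.$$

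They are nonnegative, and

$$B_1+B_2\le F(0,y)-F(x,0)\le\|\nabla F(0)\|\,\|z\|.$$

Strong convexity gives $B_1\ge\frac{\mu_x}2\|x\|^2$. Smoothness and Assumption 3.3 give

$$\sqrt{2L_xB_1}\ge\|\nabla_xF(0,y)-\nabla_xF(z)\|\ge\mu_{xy}\|y\|-\|\nabla F(0)\|-\lambda\|z\|.$$

The symmetric bounds hold for $B_2$.

Suppose that $\|z_\lambda\|\to\infty$ along a sequence $\lambda\to0$. Then both $\max\{\mu_x,\mu_{yx}\}\|x\|$ and $\max\{\mu_y,\mu_{xy}\}\|y\|$ are $o(\|z\|)$, which is impossible. Hence $z_\lambda$ has a limit point $z^*$ as $\lambda\to0$, and $\nabla F(z^*)=0$.

**Part 2: growth.** We have $F(x,y^*)-F(z^*)\ge\frac{\mu_x}2\|x-x^*\|^2$ and $\|\nabla_yF(x,y^*)\|\ge\mu_{yx}\|x-x^*\|$. These give the first inequality of Assumption 3.2, and the second is symmetric. The condition on $L_xL_y$ gives $\delta_x\le L_x$ and $\delta_y\le L_y$. ∎

## B Proof of Theorem 4.1

We use the normalization of Section 4. In particular, $L_x,L_y\ge1$.

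We need two published bounds for an $M$-smooth convex function $\phi$ with minimizer $u^*$.

- After $n$ steps, the fast gradient method satisfies $\phi(u_n)-\phi(u^*)\le2M\|u_0-u^*\|^2/(n+1)^2$ (Beck and Teboulle, 2009).
- After $n$ steps, OGM-G satisfies $\|\nabla\phi(u_n)\|^2\le4M(\phi(u_0)-\phi(u^*))/(n+1)^2$ (Kim and Fessler, 2021).

Running one after the other was proposed by Nesterov et al. (2021).

**Lemma B.1.** Let $\phi$ be $1$-strongly convex and $M$-smooth, and let $n=\lceil3\sqrt M\rceil$. Starting from $u_0$, run $n$ steps of the fast gradient method and then $n$ steps of OGM-G. The result $\hat u$ satisfies $\|\nabla\phi(\hat u)\|\le\frac12\|\hat u-u_0\|$.

*Proof.* Let $r=\|u_0-u^*\|$. The two bounds give $\|\nabla\phi(\hat u)\|\le\sqrt8\,Mr/(n+1)^2\le r/3$. Strong convexity then gives $\|\hat u-u^*\|\le r/3$, so $\|\hat u-u_0\|\ge2r/3$. ∎

**Lemma B.2.** One epoch makes $O(K)$ oracle calls. For every $t$, it satisfies $\|\hat z^t-z^t\|\le\|\hat z^t-z^{t-1}\|$.

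*Proof.* The function $\Phi_t$ is convex-concave. It is $(L_x/t+\Lambda_x/\beta_t)$-smooth in $x$ and $(L_y/t+\beta_t\Lambda_y)$-smooth in $y$. Its mixed constant is $L_{xy}$, because the factors $\beta_t$ cancel. We have

$$\Lambda_x/\beta_t\le L_x/t+\sqrt{\Lambda_x\Lambda_y},\qquad\beta_t\Lambda_y\le\sqrt{\Lambda_x\Lambda_y}.$$

So $\phi_t$ and $\psi_t$ are $1$-strongly convex and $M_t$-smooth.

The vector $\hat z^t-z^t=\hat z^t-z^{t-1}+\eta V_t(\hat z^t)$ differs from $(\nabla\phi_t(\hat x^t),\nabla\psi_t(\hat y^t))$ by at most $\eta L_{xy}\|\hat z^t-z^{t-1}\|$. Lemma B.1 and $\eta L_{xy}\le\frac12$ give the stated inequality.

The number of calls is of order

$$\sum_{t=1}^T\sqrt{M_t}\le T+2\sqrt{2\eta T(L_x+L_y)}+T\sqrt\eta\,(\Lambda_x\Lambda_y)^{1/4}.$$

Here $\eta T=O(1)$, $T=O(1+L_{xy})$ and $T\sqrt\eta=O(1+\sqrt{L_{xy}})$. Also $(\Lambda_x\Lambda_y)^{1/4}\le\sqrt{L_x}+\sqrt{L_y}$. The total is therefore $O(K)$. ∎

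**Lemma B.3.** For every $w=(u,v)$,

$$F(\bar x^T,v)-F(u,\bar y^T)\le\frac{\|z^0-w\|^2}{2\eta T}.$$

*Proof.* Step 3 gives

$$2\eta\langle V_t(\hat z^t),\hat z^t-w\rangle=\|z^{t-1}-w\|^2-\|z^t-w\|^2+\|\hat z^t-z^t\|^2-\|\hat z^t-z^{t-1}\|^2.$$

Summing over $t$ and using Lemma B.2, we get

$$\sum_{t=1}^T\langle V_t(\hat z^t),\hat z^t-w\rangle\le\frac{\|z^0-w\|^2}{2\eta}.\tag{4}$$

With $p^t=\nabla_xH(\tilde x^t,\hat y^t)$, we have

$$V_t(\hat z^t)=\big(\nabla f(\bar x^t)+p^t,\ \nabla g(\bar y^t)-\beta_tq^t+(\beta_t-1)q^{t-1}\big).$$

*The terms with $f$ and $g$.* Since $\hat x^t=\bar x^t+(t-1)(\bar x^t-\bar x^{t-1})$, convexity gives

$$\langle\nabla f(\bar x^t),\hat x^t-u\rangle\ge tf(\bar x^t)-(t-1)f(\bar x^{t-1})-f(u).$$

These terms sum to at least $T(f(\bar x^T)-f(u))$. In the same way, the terms with $g$ sum to at least $T(g(\bar y^T)-g(v))$.

*The terms with $H$.* Put $E_t(y)=H(\tilde x^t,\hat y^t)+\langle q^t,y-\hat y^t\rangle$. By concavity, $E_t(y)\ge H(\tilde x^t,y)$. Since $\beta_1=1$, the function $E_0$ only occurs with coefficient zero.

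We have $\hat x^t=\tilde x^t+(\beta_t-1)(\tilde x^t-\tilde x^{t-1})$. Convexity of $H(\cdot,\hat y^t)$ therefore gives

$$\begin{aligned}\langle p^t,\hat x^t-u\rangle&\ge\beta_tH(\tilde x^t,\hat y^t)-(\beta_t-1)H(\tilde x^{t-1},\hat y^t)-H(u,\hat y^t)\\&\ge\beta_tE_t(\hat y^t)-(\beta_t-1)E_{t-1}(\hat y^t)-H(u,\hat y^t).\end{aligned}$$

The function $\beta_tE_t-(\beta_t-1)E_{t-1}$ is affine with gradient $\beta_tq^t-(\beta_t-1)q^{t-1}$. Hence

$$\begin{aligned}&\langle p^t,\hat x^t-u\rangle+\langle\beta_tq^t-(\beta_t-1)q^{t-1},v-\hat y^t\rangle\\&\qquad\ge\beta_tE_t(v)-(\beta_t-1)E_{t-1}(v)-H(u,\hat y^t).\end{aligned}\tag{5}$$

Let $c_t=\beta_t-\beta_{t+1}+1\ge0$ for $t<T$, and let $c_T=\beta_T$. Then $\sum_tc_t=T$ and $\sum_tc_t\tilde x^t=\sum_t\hat x^t=T\bar x^T$. By Jensen's inequality, the right-hand sides of (5) sum to

$$\sum_tc_tE_t(v)-\sum_tH(u,\hat y^t)\ge TH(\bar x^T,v)-TH(u,\bar y^T).$$

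Substituting the three estimates into (4) proves the lemma. ∎

*Proof of Theorem 4.1.* Write $\bar z=\bar z^T$, $A=\nabla_xF(x^*,\bar y)$ and $B=\nabla_yF(\bar x,y^*)$. Define

$$\Delta=F(\bar x,y^*)-F(x^*,\bar y)+\frac{\|A\|^2}{2L_x}+\frac{\|B\|^2}{2L_y}.$$

Assumption 3.2 gives $\|\bar z-z^*\|^2\le2\Delta$.

Choose $u=x^*-A/L_x$ and $v=y^*+B/L_y$. Smoothness gives $\Delta\le F(\bar x,v)-F(u,\bar y)$. Since $L_x,L_y\ge1$ and $F(\bar x,y^*)\ge F(x^*,\bar y)$, we also have $\|w-z^*\|^2\le2\Delta$. Lemma B.3 with $\eta T\ge6$ now yields

$$\Delta\le\tfrac1{12}\big(2\|z^0-z^*\|^2+4\Delta\big).$$

Thus $\Delta\le\frac14\|z^0-z^*\|^2$, which proves the contraction. The cost is given by Lemma B.2. ∎

## C Proof of Theorem 5.1

For $z=(x,y)\in\ell^2\times\ell^2$, call $z_i=(x_i,y_i)$ the $i$-th *level*. Let $P_k$ be the projection onto the first $k$ levels, with $P_0=0$.

We say that a function has *constants* $(\nu_x,\nu_y,M_x,M_y,M_{xy})$ if it is

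- $\nu_x$-strongly convex and $M_x$-smooth in $x$,
- $\nu_y$-strongly concave and $M_y$-smooth in $y$,
- of mixed constant $M_{xy}$.

A function $\mathcal F$ is a *zero-chain* if $\nabla\mathcal F(P_kz)$ is supported on the first $k+1$ levels, for all $z$ and all $k\ge0$. If $z^\circ\ne0$ is its saddle point, put

$$\operatorname{tail}_k(\mathcal F)=\frac{\|z^\circ-P_kz^\circ\|_\delta^2}{\|z^\circ\|_\delta^2}.\tag{6}$$

### C.1 The link

For real $d,a,e,b$, define

$$w(d,a,e,b)=db-ea+(d-e-a)_+^2-(e-d-b)_+^2-\tfrac32(d-e)|d-e|-\tfrac12(d^2-e^2).\tag{7}$$

Its gradient is Lipschitz and vanishes at the origin.

**Lemma C.1.** The function $w$ has the following properties.

(i) The function $w+3d^2$ is convex in $(d,a)$, and $w-3e^2$ is concave in $(e,b)$.

(ii) If $a=b=0$, then $\partial_aw=\partial_dw$ and $\partial_bw=\partial_ew$.

(iii) If $d=e=0$ and $a,b\ge0$, then $(\partial_dw,\partial_aw,\partial_ew,\partial_bw)=(b,0,-a,0)$.

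*Proof.* We have $w(e,b,d,a)=-w(d,a,e,b)$, so it suffices to treat the variables $(d,a)$.

(i) The first three terms of (7) are convex in $(d,a)$. The last three do not depend on $a$, and their second derivatives in $d$ are at least $-2$, $-3$ and $-1$.

(ii) Let $t=d-e$. At $a=b=0$,

$$\partial_aw=-e-2t_+,\qquad\partial_dw=2t_++2(-t)_+-3|t|-d=-|t|-d.$$

The difference is $t-(2t_+-|t|)=0$.

(iii) At such points, all terms except $db-ea$ have zero gradient. ∎

### C.2 The hard chain

**Lemma C.2.** There is an absolute constant $C_1\ge1$ with the following property. For every integer $m\ge2$ and all $\lambda_x,\lambda_y\in(0,\frac14]$, there is a zero-chain $\mathcal F$ with constants $(\lambda_x/5,\lambda_y/5,C_1m^2,C_1m^2,C_1)$ and

$$\operatorname{tail}_k(\mathcal F)\ge\tfrac34\exp\big(-2\sqrt{\lambda_x\lambda_y}\,k/m\big)\qquad\text{for all }k\ge0.$$

*Proof.* Put $\rho=(1-\sqrt{\lambda_x\lambda_y})^{1/2}$, $X=\lambda_x^{-1/2}$ and $Y=\lambda_y^{-1/2}$.

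Stage $i\ge0$ consists of the levels $im+1,\dots,im+m$. In order, denote its $x$-coordinates by $a_i,\xi_{i,1},\dots,\xi_{i,m-1}$ and its $y$-coordinates by $b_i,\zeta_{i,1},\dots,\zeta_{i,m-1}$. Put

$$d_i=\rho a_i-a_{i+1},\qquad e_i=\rho b_i-b_{i+1},\qquad S_i(x)=m\sum_{j=1}^m(\pi_j-\pi_{j-1})^2,$$

where $\pi_0=\rho a_i$, $\pi_m=a_{i+1}$ and $\pi_j=\sqrt m\,\xi_{i,j}$ for $0<j<m$. Define $S_i(y)$ in the same way. The chain is

$$\mathcal F=\sum_{i\ge0}\Big[w(d_i,a_{i+1},e_i,b_{i+1})+3S_i(x)-3S_i(y)+\tfrac{\lambda_x}2a_i^2-\tfrac{\lambda_y}2b_i^2\Big]-Ya_0+Xb_0.$$

*Smoothness.* Each coordinate enters at most two links, so the sum of the links has a Lipschitz gradient with an absolute constant. It is the only part of $\mathcal F$ that couples $x$ and $y$. Moreover, $S_i\le4m\sum_{j=0}^m\pi_j^2$, so $\sum_iS_i(x)\le4m^2\|x\|^2$. This gives the three smoothness constants.

*Strong convexity.* Let $\omega_j=\pi_j-(1-\frac jm)\pi_0-\frac jm\pi_m$, so that $\omega_0=\omega_m=0$. Then

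$$S_i(x)=d_i^2+Q_i,\qquad Q_i=m\sum_{j=1}^m(\omega_j-\omega_{j-1})^2.$$

By Cauchy–Schwarz, $\omega_j^2\le Q_i$. Hence $\sum_j\xi_{i,j}^2\le2Q_i+2(a_i^2+a_{i+1}^2)$, and so $\|x\|^2\le2\sum_iQ_i+5\sum_ia_i^2$. It follows that the quadratic form $3\sum_iQ_i+\frac{\lambda_x}2\sum_ia_i^2$ is at least $\frac{\lambda_x}{10}\|x\|^2$.

The remainder of $\mathcal F$ is convex in $x$ by Lemma C.1(i). Thus $\mathcal F$ is $\lambda_x/5$-strongly convex in $x$. The argument for $y$ is the same.

*Zero-chain property.* Let $z$ be supported on the first $k$ levels, and consider a level $l\ge k+2$. The quadratic terms couple only adjacent levels, and the linear terms involve only level $1$. Neither contributes to the gradient at level $l$.

The links contribute only if level $l$ is a pair $(a_{i+1},b_{i+1})$. In that case link $i+1$ is evaluated at the origin, where its gradient is zero. The derivatives of link $i$ in $a_{i+1}$ and $b_{i+1}$ are $\partial_aw-\partial_dw$ and $\partial_bw-\partial_ew$. Both vanish by Lemma C.1(ii).

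*Saddle point.* Define $z^\circ$ by

$$a_i=X\rho^i,\qquad b_i=Y\rho^i,\qquad\xi_{i,j}=a_{i+1}/\sqrt m,\qquad\zeta_{i,j}=b_{i+1}/\sqrt m.$$

At this point $d_i=e_i=0$, and every $S_i$ has zero gradient. By Lemma C.1(iii), for all $i\ge0$,

$$\begin{aligned}\partial_{a_i}\mathcal F&=\lambda_xa_i+\rho b_{i+1}-b_i=\rho^i\big(\sqrt{\lambda_x}-(1-\rho^2)Y\big)=0,\\ \partial_{b_i}\mathcal F&=-\lambda_yb_i-\rho a_{i+1}+a_i=\rho^i\big(-\sqrt{\lambda_y}+(1-\rho^2)X\big)=0.\end{aligned}$$

For $i=0$, the terms $-b_0$ and $a_0$ come from the linear part of $\mathcal F$. So $z^\circ$ is the saddle point.

Stage $i$ of $z^\circ$ equals $\rho^i$ times stage $0$. Therefore $\operatorname{tail}_k(\mathcal F)\ge\rho^{2\lceil k/m\rceil}$. Finally, $\rho^2\ge\frac34$ and $\rho^2\ge\exp(-2\sqrt{\lambda_x\lambda_y})$. ∎

### C.3 From zero-chains to randomized algorithms

The next lemma hides an arbitrary zero-chain while changing its constants by an arbitrarily small amount.

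**Lemma C.3.** Let $\mathcal F$ be a zero-chain with constants $(\nu_x,\nu_y,M_x,M_y,M_{xy})$ and saddle point $z^\circ\ne0$. Let $k\ge0$ and $0<\gamma<\min\{\nu_x,\nu_y\}$. Then there are a dimension $D$ and a function $\tilde F$ on $\mathbb R^D\times\mathbb R^D$ with constants

$$(\nu_x-\gamma,\ \nu_y-\gamma,\ M_x+\gamma,\ M_y+\gamma,\ M_{xy}+\gamma)$$

for which the following holds. Let $U,V$ be independent Haar-distributed orthogonal matrices, and let $z^*$ be the saddle point of $F(x,y)=\tilde F(Ux,Vy)$. Then $z^*\neq0$, and every randomized algorithm making at most $k$ queries to $(F,\nabla F)$ satisfies

$$\|z^{\rm out}-z^*\|_\delta^2\ge\tfrac12\operatorname{tail}_k(\mathcal F)\,\|z^*\|_\delta^2$$

with probability at least $9/10$. The same holds when the variable $y$ is absent.

*Proof.* We choose, in this order, a large $N>k$, a small $\tau\in(0,\frac14)$ and a large $D>N$. Constants $C$ may depend on $\mathcal F$, $\delta$ and $N$, but not on $\tau$ or $D$.

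*Step 1: truncations.* For $1\le j\le N$, define on $\mathbb R^D\times\mathbb R^D$

$$F_j(z)=\mathcal F(P_jz)+\tfrac{\nu_x}2\|x-P_jx\|^2-\tfrac{\nu_y}2\|y-P_jy\|^2.$$

Each $F_j$ has the same constants as $\mathcal F$.

The difference $\Delta_j=F_{j+1}-F_j$ depends only on $P_{j+1}z$. By the zero-chain property, $\Delta_j$ and $\nabla\Delta_j$ vanish whenever $z_j=z_{j+1}=0$. With $r_j^2=|z_j|^2+|z_{j+1}|^2$, it follows that

$$|\Delta_j|\le Cr_j^2,\qquad\|\nabla\Delta_j\|\le Cr_j.\tag{8}$$

*Step 2: gluing.* Fix a smooth nondecreasing function $h$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $z\ne0$, put

$$\theta_i=\frac{|z_i|^2}{\|z\|^2},\qquad s_j=\sum_{i=j}^N\theta_i\,h(\theta_i/\tau),\qquad\chi_j=h\Big(3-\frac{2\log s_j}{\log\tau}\Big),$$

with $\chi_j=0$ when $s_j=0$. Thus $\chi_j=0$ if $s_j\le\tau$, and $\chi_j=1$ if $s_j\ge\sqrt\tau$. Define

$$\tilde F=F_1+\sum_{j=1}^{N-1}\chi_j\Delta_j,\qquad\tilde F(0)=F_1(0).$$

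Since $\chi_j$ is nonincreasing in $j$, this is a pointwise convex combination of $F_1,\dots,F_N$. Also,

$$r_j^2\le\|z\|^2\sum_{i=j}^N\theta_i\le(s_j+2N\tau)\|z\|^2.\tag{9}$$

The derivatives of $\chi_j$ vanish unless $s_j\ge\tau$, and in that case (9) gives $\sum_{i=j}^N\theta_i\le Cs_j$. We have $\|\nabla\theta_i\|\le C\sqrt{\theta_i}/\|z\|$ and $\|\nabla^2\theta_i\|\le C/\|z\|^2$. So, where $s_j\ge\tau$,

$$\|\nabla s_j\|\le C\sqrt{s_j}/\|z\|,\qquad\|\nabla^2s_j\|\le C/\|z\|^2.$$

The chain rule and (9) now give

$$r_j\|\nabla\chi_j\|+r_j^2\|\nabla^2\chi_j\|\le C/\log(1/\tau).\tag{10}$$

By (8) and (10), $\tilde F$ is continuously differentiable, including at the origin, and its gradient is Lipschitz. Almost everywhere, $\nabla^2\tilde F$ is a convex combination of the matrices $\nabla^2F_j$ plus a matrix of norm at most $C/\log(1/\tau)$. For small $\tau$, the function $\tilde F$ therefore has the stated constants.

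*Step 3: the saddle point.* We have

$$\nabla\tilde F-\nabla F_N=\sum_{j=1}^{N-1}\big[(\chi_j-1)\nabla\Delta_j+\Delta_j\nabla\chi_j\big].$$

The $j$-th term vanishes unless $s_j\le\sqrt\tau$. In that case (8)–(10) bound it by $C\tau^{1/4}\|z\|$. Moreover, $\|\nabla F_N(P_Nz^\circ)\|\le\|\nabla\mathcal F(P_Nz^\circ)\|$, which tends to $0$ as $N\to\infty$.

By strong monotonicity of $(\nabla_x\tilde F,-\nabla_y\tilde F)$, the saddle point $\tilde z$ of $\tilde F$ is arbitrarily close to $P_Nz^\circ$ when $N$ is large and $\tau$ is small. This holds uniformly in $D$.

*Step 4: the queries.* We may assume that there are exactly $k$ queries, and we count the output as query $k+1$. Express all points in the rotated coordinates $(Ux,Vy)$. Call a point *$t$-blind* if it is zero or if $\theta_i<\tau$ for all $t\le i\le N$.

Let $\tilde F^{[t]}$ be obtained from $\tilde F$ by deleting the summands with $i\ge t$ from every $s_j$. It has the same value and gradient as $\tilde F$ at every $t$-blind point. It depends only on $P_tz$, $\|x\|$ and $\|y\|$. So the function $\tilde F^{[t]}(Ux,Vy)$ is determined by the first $t$ rows of $U$ and $V$.

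Consider the modified run in which query $t$ is answered using $\tilde F^{[t]}$. In this run, query $t$ depends only on the seed and on the first $t-1$ rows. Given these, each later row is uniform on the unit sphere of a subspace of dimension at least $D-N$. Hence $\mathbb E\,\theta_i\le1/(D-N)$ at a nonzero query $t$, for every $i\ge t$.

By Markov's inequality and a union bound, the probability that some query $t\le k+1$ fails to be $t$-blind is at most $N^2/(\tau(D-N))$. This is at most $1/10$ for large $D$. Outside this event, the modified run coincides with the true run.

In that case, with $\Pi=P_N-P_k$, we have $\|\Pi z^{\rm out}\|_\delta\le C\sqrt\tau\,\|z^{\rm out}\|_\delta$. The triangle inequality gives

$$(1+C\sqrt\tau)\,\|z^{\rm out}-\tilde z\|_\delta\ge\|\Pi\tilde z\|_\delta-C\sqrt\tau\,\|\tilde z\|_\delta.$$

Together with Step 3, this proves the claim for large $N$ and small $\tau$. The proof is unchanged when $y$ is absent. ∎

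### C.4 Conclusion of the proof

Let $K_1,K_2,K_3,K_4$ be the four terms of (2), in order, and put $C_0=9\sqrt{C_1}$. The terms $K_j$ and the norm $\|\cdot\|_\delta$ are invariant under rescaling $x$ and $y$.

In each case below we exhibit a zero-chain satisfying

$$\operatorname{tail}_k\ge\tfrac34e^{-C_2k/K},\tag{11}$$

where $C_2$ is absolute. We then apply Lemma C.3 with a sufficiently small $\gamma$. In every case, the oracle of Definition 3.5 can be simulated by one query to the function produced by that lemma.

**Case 1: $K_4\ge C_0\max\{K_1,K_2,K_3\}$.** Rescale so that $\Lambda_x=\Lambda_y=\Lambda$ and $L_{xy}=2C_1$. Then $K_4^2=2C_1\Lambda/(\delta_x\delta_y)$.

From $K_4\ge C_0K_3$ we get $\Lambda/(2C_1)\ge C_0^2$. From $K_4\ge C_0K_1\ge C_0\sqrt{\Lambda/\delta_x}$ we get $\delta_y\le2C_1/C_0^2<1/40$. In the same way, $\delta_x<1/40$.

Apply Lemma C.2 with $\lambda_x=10\delta_x$, $\lambda_y=10\delta_y$ and $m=\lfloor\sqrt{\Lambda/(2C_1)}\rfloor\ge2$. The chain has constants $(2\delta_x,2\delta_y,\Lambda/2,\Lambda/2,L_{xy}/2)$, and its tail is at least $\frac34\exp(-80C_1k/K_4)$. Since $K\le4K_4$, inequality (11) holds.

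For the function $F$ of Lemma C.3, take $f=\frac{\delta_x}2\|x\|^2$, $g=\frac{\delta_y}2\|y\|^2$ and $H=F-f+g$.

In the remaining cases $K=O(\max\{K_1,K_2,K_3\})$, and the classical quadratic chains suffice.

**Case 2: $K_3$ is the largest of $K_1,K_2,K_3$.** Rescale so that $\delta_x=\delta_y=1$, and let

$$\mathcal F=\tfrac34(\|x\|^2-\|y\|^2)+\tfrac{L_{xy}}4\sum_{i\ge1}(x_iy_{i+1}-x_{i+1}y_i)-\alpha(x_1-y_1).$$

This zero-chain has constants $(\frac32,\frac32,\frac32,\frac32,L_{xy}/2)$. For a suitable $\alpha$, its saddle point is $x_i=y_i=\rho^i$, where $\rho\in(0,1)$ solves $\rho^{-1}-\rho=6/K_3$. Its tail is $\rho^{2k}\ge e^{-6k/K_3}$.

Take $f=\frac12(\frac32-\gamma)\|x\|^2$, $g=\frac12(\frac32-\gamma)\|y\|^2$ and $H=F-f+g$. Then $H$ is convex-concave and $2\gamma$-smooth in each variable. This is admissible for small $\gamma$, because $\Lambda_x,\Lambda_y>0$.

**Case 3: $K_1$ is the largest of $K_1,K_2,K_3$.** The case of $K_2$ is symmetric. Use the zero-chain in $x$ alone,

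$$\mathcal F=\tfrac{5\delta_x}8\|x\|^2+\tfrac{L_x}{32}\sum_{i\ge1}(x_i-x_{i+1})^2-\alpha x_1.$$

It is $\frac54\delta_x$-strongly convex and $\frac78L_x$-smooth. For a suitable $\alpha$, its minimizer is $x_i=\rho^i$, where $\rho^{-1/2}-\rho^{1/2}=\sqrt{20}/K_1$. Its tail is $\rho^{2k}\ge e^{-9k/K_1}$.

Let $f$ be the function given by Lemma C.3, and take $H=0$ and $g=\frac{\delta_y}2\|y\|^2$.

**Final step.** Replacing $F(z)$ by $s^2F(z/s)$ preserves all constants, so we can arrange $\|z^*\|_\delta=R$. Let $k=\lfloor\frac K{2C_2}\log(R^2/\epsilon)\rfloor$. By (11) and Lemma C.3, with probability at least $9/10$,

$$\|z^{\rm out}-z^*\|_\delta^2\ge\tfrac38R^2\sqrt{\epsilon/R^2}>\epsilon.$$

The last inequality uses $\epsilon\le R^2/8$. ∎

## D Proof of Corollary 5.2

**Part (a).** Let $F^0=f^0+H^0-g^0$ be an instance from Theorem 5.1 with $\delta_x=\mu_x$, $\delta_y=\mu_{xy}^2/L_x$ and mixed constant $L_{xy}/2$. Add a minimization variable $x'$ and put

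$$F=F^0(x,y)+\tfrac{L_x}2\big\|x'+\tfrac{\mu_{xy}}{L_x}y\big\|^2.$$

This has the form (1) with

$$f=f^0+\tfrac{L_x}2\|x'\|^2,\qquad g=g^0-\tfrac{\delta_y}2\|y\|^2,\qquad H=H^0+\mu_{xy}\langle x',y\rangle.$$

Assumption 3.1 holds. Assumption 3.3 holds because $\nabla_{x'}F=L_xx'+\mu_{xy}y$.

The saddle point is that of $F^0$, extended by $x'=-\mu_{xy}y^*/L_x$. The extension at most doubles $\|z^*\|_\delta^2$. One call for $F^0$ simulates one call for $F$, and an $\epsilon$-accurate point for $F$ gives one for $F^0$. The claim follows from Theorem 5.1.

**Part (b).** Let $s=2\sigma$. Take $F^0$ from Theorem 5.1 with moduli $s^2/L_y$ and $s^2/L_x$ and with mixed constant $s$. Add a minimization variable $x'$ and a maximization variable $y'$, and put

$$F=F^0(x,y)+\tfrac{L_x}2\big\|x'+\tfrac s{L_x}y\big\|^2-\tfrac{L_y}2\big\|y'-\tfrac s{L_y}x\big\|^2.$$

As in part (a), this has the form (1) with convex $f$ and $g$, and with $H=H^0+s\langle x',y\rangle+s\langle x,y'\rangle$.

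Changing $(y,y')$ by $(v,v')$ changes $(\nabla_xF,\nabla_{x'}F)$ by $(p+sv',\,sv)$, where $\|p\|\le s\|v\|$. The norm of this change lies between $\frac s2\|(v,v')\|$ and $2s\|(v,v')\|$. The same holds with the players exchanged. Hence Assumptions 3.1 and 3.3 hold, with $\mu_{xy}=\mu_{yx}=\sigma$ and mixed constant $4\sigma\le L_{xy}$.

The saddle point is that of $F^0$, extended by $x'=-sy^*/L_x$ and $y'=sx^*/L_y$. Since $s^2\le L_xL_y/2$, the extension multiplies $\|z^*\|_\delta^2$ by at most $\frac32$. The moduli of $F^0$ are $4\delta_x$ and $4\delta_y$, so its rate (2) is of order $K'$. Theorem 5.1 applies as in part (a). ∎
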